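\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ov}{\overline}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\re}{\operatorname{Re}}

\title{Exact inequalities for norms and zeros\\ of polynomials and Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a monic polynomial $P$ with zeros $z_1,\ldots,z_n$ satisfies
$\max_{|z|=1}|P(z)|^n\ge\prod_j(1+|z_j|^n)$. This strengthens the inequalities of Landau, Visser and Gon\c{c}alves, and it is asymptotically best possible for every bounded distribution of the numbers $n\log|z_j|$. Sharp versions are given for all $L^p$ norms, for rational functions, and, in terms of the Green function, for every compact real set of positive capacity. As an application, we find the exact constant in Pritsker's inequality for Blaschke products on a disk, for all sufficiently large degrees.
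\end{abstract}

\section{Norms and Green potentials} \label{sec1}

Let $P(z)=a\prod_{j=1}^n(z-z_j)$ be a complex polynomial of degree $n\ge1$. For a compact set $E\subset\C$ of positive capacity, with equilibrium measure $\mu_E$, put
\[
g_E(z):=\int\log|z-t|\,d\mu_E(t)-\log\capa(E)\ge 0,\quad z\in\C.
\]
In the unbounded component of $\C\setminus E$, this is the Green function with pole at infinity. The supremum norm of $P$ on $E$ is related to the zeros by
\begin{equation} \label{1.1}
\|P\|_E\ge\exp\int\log|P|\,d\mu_E=|a|\,\capa(E)^n\prod_{j=1}^n e^{g_E(z_j)}.
\end{equation}
Estimates of this type, such as the Bernstein--Walsh lemma, give the correct $n$th root asymptotics in many extremal problems, including the inequalities for products of norms in \cite{Pr}. They seldom give exact constants, because \eqref{1.1} assigns no cost to the zeros with $g_E(z_j)=0$. We determine the missing contribution of each zero when $E$ is a circle or a subset of the real line.

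Let $D$ be the unit disk and $\T:=\partial D$. Denote by $\|\cdot\|_p$, $0<p\le\infty$, the $L^p$ norm (a quasinorm if $p<1$) for the normalized arclength on $\T$, and set
\[
\Lambda_p(s,t):=\|s+tz\|_p,\quad s,t\ge0.
\]
Thus $\Lambda_\infty(s,t)=s+t$, $\Lambda_2(s,t)=\sqrt{s^2+t^2}$, and $\Lambda_p(s,t)\ge\max(s,t)$ for all $p$. When $E=\T$, the right hand side of \eqref{1.1} is the Mahler measure $M(P)=|a|\prod_j\max(1,|z_j|)$. Landau's inequality $\|P\|_2\ge M(P)$ \cite{La} has the classical refinement
\begin{equation} \label{1.2}
\|P\|_p\ge\Lambda_p\left(M(P),\frac{|aP(0)|}{M(P)}\right),\quad 1\le p\le\infty.
\end{equation}
The case $p=\infty$ is equivalent to Visser's inequality $\|P\|_\infty\ge|a|+|P(0)|$ \cite{Vi}, the case $p=2$ is due to Gon\c{c}alves \cite{Go}, and the general case is contained in the work of Borwein, Mossinghoff and Vaaler \cite[\S3]{BMV}. In \eqref{1.2} the zeros enter only through two products, and a single zero at the origin cancels the whole improvement over $M(P)$. Our first result shows that the zeros contribute independently of one another.

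\begin{theorem} \label{thm1.1}
For every polynomial $P(z)=a\prod_{j=1}^n(z-z_j)$ and every $0<p\le\infty$,
\begin{equation} \label{1.3}
\|P\|_p\ge|a|\prod_{j=1}^n\Lambda_p(1,|z_j|^n)^{1/n}.
\end{equation}
In particular,
\begin{equation} \label{1.4}
\|P\|_\infty\ge|a|\prod_{j=1}^n(1+|z_j|^n)^{1/n}
\quad\mbox{and}\quad
\|P\|_2^2\ge|a|^2\prod_{j=1}^n(1+|z_j|^{2n})^{1/n}.
\end{equation}
Equality holds in \eqref{1.3} if $|P(z)|=|\alpha z^n+\beta|$ on $\T$ for some $\alpha,\beta\in\C$. For $p<\infty$, there are no other cases of equality.
\end{theorem}

The right hand side of \eqref{1.3} equals $M(P)\prod_j\Lambda_p(1,e^{-n|\log|z_j||})^{1/n}$. The function $\log\Lambda_p(1,e^y)$ is convex in $y$, so that \eqref{1.2} follows on replacing all numbers $|\log|z_j||$ by their average. Another immediate consequence is that
\begin{equation} \label{1.5}
\|P\|_\infty\ge2^{k/n}M(P)
\end{equation}
whenever $k$ of the zeros lie on $\T$. The effect of such zeros on the norm has been studied in connection with Tur\'an's power sum method. Totik \cite{To}, where the history can be found, proved that $k$ zeros on a smooth boundary curve increase the norm by a factor $1+ck/n$. For the circle, \eqref{1.5} is a bound of this order with the largest possible base, as $z^n+1$ shows.

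Theorem \ref{thm1.1} is sharp well beyond the binomials. In large degrees it gives the least norm compatible with any prescribed bounded distribution of the numbers $n\log|z_j|$.

\begin{theorem} \label{thm1.2}
Let $\tau$ be a probability measure with compact support in $\R$, and let $0<p\le\infty$. There are monic polynomials $P_n(z)=\prod_{j=1}^n(z-z_{j,n})$ such that the numbers $n\log|z_{j,n}|$ are uniformly bounded, their normalized counting measures converge to $\tau$ in the weak* topology, and
\[
\lim_{n\to\infty}\log\|P_n\|_p=\int\log\Lambda_p(1,e^y)\,d\tau(y).
\]
\end{theorem}

For rational functions, the role of $n|\log|z||$ is taken by a Green potential. Given $b_1,\ldots,b_n\in D$, let
\[
\Theta(z):=\prod_{k=1}^n\frac{z-b_k}{1-\bar b_kz}
\quad\mbox{and}\quad
U(z):=\big|\log|\Theta(z)|\big|,\quad z\in\ov\C.
\]
Then $U(z)=\sum_k g_D(z,b_k)$ in $D$, where $g_D(\cdot,b)$ is the Green function of $D$ with pole at $b$, and $U(1/\bar z)=U(z)$. Let $\omega$ be the average of the harmonic measures of $D$ at $b_1,\ldots,b_n$.

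\begin{theorem} \label{thm1.3}
Let $F$ be a rational function of degree $n$, with poles $1/\bar b_1,\ldots,1/\bar b_n$ and zeros $z_1,\ldots,z_n\in\ov\C$. Then, for $0<p\le\infty$,
\begin{equation} \label{1.6}
\log\|F\|_{L^p(\omega)}\ge\int\log|F|\,d\omega+\frac1n\sum_{j=1}^n\log\Lambda_p\big(1,e^{-U(z_j)}\big).
\end{equation}
Equality holds for $F=\Theta+c$, $c\in\C$.
\end{theorem}

We now turn to real sets, for which no regularity is assumed.

\begin{theorem} \label{thm1.4}
Let $E\subset\R$ be compact, $\capa(E)>0$. For every complex polynomial $P(z)=a\prod_{j=1}^n(z-z_j)$ and every $0<p\le\infty$,
\begin{equation} \label{1.7}
\|P\|_{L^p(\mu_E)}\ge|a|\,\capa(E)^n\prod_{j=1}^n\Lambda_p\big(e^{ng_E(z_j)},e^{-ng_E(z_j)}\big)^{1/n}.
\end{equation}
In particular,
\begin{equation} \label{1.8}
\|P\|_E\ge2|a|\,\capa(E)^n\prod_{j=1}^n\big(\cosh ng_E(z_j)\big)^{1/n}.
\end{equation}
If $E=\{z\in\C:T(z)\in[-2,2]\}$ for a real polynomial $T$ of degree $n$, then equality holds for all $P=T+ic$, $c\in\R$.
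\end{theorem}

The estimate $2\cosh y\ge e^y$ reduces \eqref{1.8} to \eqref{1.1}. The estimate $\cosh y\ge1$ reduces it to $\|P\|_E\ge2|a|\capa(E)^n$, which is Chebyshev's theorem for a segment and Schiefermayr's theorem \cite{Sc} for a general real set. Analogs of the latter bound in $L^p(\mu_E)$ were obtained by Alpan and Zinchenko \cite{AZ}. Those bounds do not depend on the location of zeros.

Theorems \ref{thm1.1}, \ref{thm1.3} and \ref{thm1.4} come from one construction. With a suitable block size, multiplication by the given function is a block bidiagonal matrix. Unitary changes of basis make all blocks triangular at once. The diagonal entries then form scalar bidiagonal matrices, each of which is governed by a single zero. The triangularizations we use are classical: the generalized Schur form of a matrix pencil \cite{MS} on the circle, and Perron's reduction of a linear recurrence to triangular form on the line.

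\section{Products of polynomials and Blaschke products} \label{sec2}

By Theorem \ref{thm1.1}, any upper bound for a product of the form $|a|\prod_j\chi(|z_j|)$ in terms of $\|P\|_p$ needs to be tested on binomials only. Write $D_r:=\{z:|z|\le r\}$.

\begin{corollary} \label{cor2.1}
Let $\chi:[0,\infty)\to[0,\infty)$ be any function, and let $0<p\le\infty$. The least constant $C$ such that $|a|\prod_{j=1}^n\chi(|z_j|)\le C\|P\|_p$ for all polynomials $P$ of degree $n$ is
\[
C=\sup_{t\ge0}\frac{\chi(t)^n}{\Lambda_p(1,t^n)}.
\]
Consequently, if $P=P_1\cdots P_m$ has degree $n\ge2$ and $r>0$, then
\begin{equation} \label{2.1}
\prod_{k=1}^m\|P_k\|_{D_r}\le\left(1+r^{\frac n{n-1}}\right)^{n-1}\|P\|_\infty
\quad\mbox{and}\quad
\prod_{k=1}^m\|P_k\|_{D_r}\le\left(1+r^{\frac{2n}{2n-1}}\right)^{n-\frac12}\|P\|_2.
\end{equation}
Both constants are attained for every $n$ and $r$, with $m=n$.
\end{corollary}

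For $r=1$, the first constant is $2^{n-1}$. This is the exact form of Mahler's inequality \cite{Ma} found by Kro\'o and Pritsker \cite{KP}.

Now let $0<r<1$ and $\sigma:=(1-r)/(1+r)$. Pritsker \cite[Corollary 2.2]{Pr} proved that finite Blaschke products $B_1,\ldots,B_m$ of total degree $n$ satisfy
\begin{equation} \label{2.2}
\prod_{k=1}^m\|B_k\|_{D_r}\le K(r)^n\left\|\prod_{k=1}^mB_k\right\|_{D_r}^{\sigma},
\quad K(r):=\frac{2r^{1-\sigma}}{1+r^2},
\end{equation}
with the best possible $K(r)$. He asked for the exact constant in each degree. We answer this question when $n$ is large. Define
\begin{equation} \label{2.3}
C_n(r):=\max_{0\le t\le1}\left(\frac{r+t}{1+rt}\right)^n\left(\frac{1+r^nt^n}{r^n+t^n}\right)^{\sigma}.
\end{equation}

\begin{theorem} \label{thm2.2}
For every $r\in(0,1)$ there is $n_0(r)$ with the following property. If $B_1,\ldots,B_m$ are nonconstant finite Blaschke products, and $B=B_1\cdots B_m$ has degree $n\ge n_0(r)$, then
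\begin{equation} \label{2.4}
\prod_{k=1}^m\|B_k\|_{D_r}\le C_n(r)\,\|B\|_{D_r}^{\sigma}.
\end{equation}
For these $n$, the maximum in \eqref{2.3} is attained only in $(0,1)$, and equality holds in \eqref{2.4} if and only if $m=n$ and
\[
B(z)=e^{i\alpha}\frac{z^n+w}{1+\bar wz^n},
\]
where $\alpha\in\R$ and $t=|w|^{1/n}$ is a point of maximum. Furthermore,
\begin{equation} \label{2.5}
\lim_{n\to\infty}\frac{C_n(r)}{K(r)^n}=\left(\theta^\theta(1-\theta)^{1-\theta}\right)^{\sigma},
\quad\theta:=\frac{(1+r)^2}{2(1+r^2)}.
\end{equation}
\end{theorem}

The proof uses both inequalities in \eqref{1.4}. The first one forces the zeros of an extremal product towards the circle $|z|=r$, and the second one controls the spread of their moduli. We expect that \eqref{2.4} is true for all $n$, but we have not proved it for $n<n_0(r)$.

\section{Proofs} \label{sec3}

For a square matrix $A$ with singular values $s_1\ge s_2\ge\ldots$ and $0<p<\infty$, put $S_p(A):=\sum_ks_k^p$. We use two standard facts, see \cite[\S3.3]{HJ}. The first is Weyl's inequality for the eigenvalues $\lambda_k$ of $A$:
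\begin{equation} \label{3.1}
\sum_k|\lambda_k|^p\le S_p(A).
\end{equation}
If $A$ is invertible, then $(\log|\lambda_k|)$ is majorized by $(\log s_k)$. By strict convexity of the exponential function, equality in \eqref{3.1} then implies that the numbers $|\lambda_k|$ are a permutation of the $s_k$. The second fact is that $s_{k+l}(A)\le s_k(A')$ when $A-A'$ has rank at most $l$. In that case
\begin{equation} \label{3.2}
|S_p(A)-S_p(A')|\le l\max(\|A\|,\|A'\|)^p.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Let $V$ be the space of polynomials of degree less than $n$, with the orthonormal basis $1,z,\ldots,z^{n-1}$. Define operators $R$ and $L$ on $V$ by
\[
Pv=Rv+z^nLv,\quad v\in V.
\]
The matrix of $L$ is triangular, with all diagonal entries equal to $a$. Let $w\in\T$. The map $v\mapsto n^{-1/2}(v(\zeta))_{\zeta^n=w}$ is unitary from $V$ onto $\C^n$, and $(Rv+wLv)(\zeta)=P(\zeta)v(\zeta)$ when $\zeta^n=w$. Hence $R+wL$ is unitarily similar to the diagonal matrix with the entries $P(\zeta)$, $\zeta^n=w$. In particular,
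\[
\det(R+wL)=\prod_{\zeta^n=w}P(\zeta)=a^n\prod_{j=1}^n(w-z_j^n),
\]
and the eigenvalues of $L^{-1}R$ are the numbers $-z_j^n$.

By Schur's theorem, there is a unitary matrix $Q$ such that $Q^*L^{-1}RQ$ is upper triangular, with diagonal $-z_1^n,\ldots,-z_n^n$. By the Gram--Schmidt process, there is a unitary matrix $W$ such that $W^*LQ$ is upper triangular, with positive diagonal $l_1,\ldots,l_n$. Then $\prod_jl_j=|a|^n$, and the matrix
\[
W^*(R+wL)Q=(W^*LQ)(Q^*L^{-1}RQ+wI)
\]
is upper triangular, with diagonal entries $l_j(w-z_j^n)$. Its singular values are $|P(\zeta)|$, $\zeta^n=w$. Note that the $l_j$ do not depend on $w$.

No entry of a matrix exceeds its norm in modulus. Taking the maximum over $w\in\T$, we obtain $l_j(1+|z_j|^n)\le\|P\|_\infty$ for each $j$. The product of these inequalities is \eqref{1.3} for $p=\infty$. For $p<\infty$, \eqref{3.1} gives
\begin{equation} \label{3.3}
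\sum_{j=1}^nl_j^p|w-z_j^n|^p\le\sum_{\zeta^n=w}|P(\zeta)|^p,\quad w\in\T.
\end{equation}
We integrate over $w$, and compare the arithmetic and geometric means:
\[
\|P\|_p^p\ge\frac1n\sum_{j=1}^nl_j^p\,\Lambda_p(1,|z_j|^n)^p\ge|a|^p\prod_{j=1}^n\Lambda_p(1,|z_j|^n)^{p/n}.
\]
This proves \eqref{1.3}.

If equality holds and $p<\infty$, then \eqref{3.3} is an equality for all $w\in\T$. Hence, for all but finitely many $\zeta\in\T$, there is $j$ with $|P(\zeta)|^2=l_j^2|\zeta^n-z_j^n|^2$. Some $j$ occurs for infinitely many $\zeta$, and then these two trigonometric polynomials coincide. Conversely, let $|P(z)|=|\alpha z^n+\beta|$ on $\T$, where we may assume $|\beta|\le|\alpha|$. Then $M(P)=|\alpha|$. Comparing the zeros of the two squared moduli, we find that $\min(|z_j|,1/|z_j|)^n=|\beta/\alpha|$ for all $j$. Thus both sides of \eqref{1.3} equal $\Lambda_p(|\alpha|,|\beta|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
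The distributions of continuous functions from $\T$ to a fixed segment are weak* dense among the probability measures on that segment. By a diagonal argument, we may therefore assume that $\tau$ is the distribution of a continuous function $y$, and it suffices to obtain the conclusions up to errors that tend to zero with a given $\epsilon\in(0,1)$.

Choose polynomials $f$ and $h$, without zeros in $\ov D$, such that on $\T$
\[
\big|\log|f|-y+\log\Lambda_p(1,e^y)\big|<\epsilon
\quad\mbox{and}\quad
\big|\log|h|+\log\Lambda_p(1,e^y)\big|<\epsilon.
\]
Taylor polynomials of the exponentials of suitable polynomials have these properties. For large $n$, the function $H_n(z):=f(z)+z^n\ov{h(1/\bar z)}$ is a polynomial of degree $n$ with leading coefficient $\ov{h(0)}$. The mean value property gives
\[
\left|\log|h(0)|+\int\log\Lambda_p(1,e^y)\,d\tau(y)\right|\le\epsilon.
\]
Dividing $\T$ into $n$ equal arcs, on which $f$ and $h$ are almost constant, we see that $\|H_n\|_p$ tends to $\|\Lambda_p(|f|,|h|)\|_p\in[e^{-\epsilon},e^{\epsilon}]$.

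The function $u(z):=\log\big(f(z)/\ov{h(1/\bar z)}\big)$ has an analytic branch near $\T$. If $\zeta^n=-1$ and $n$ is large, the contraction principle gives a solution $z=\zeta+O(1/n)$ of the equation $z=\zeta e^{u(z)/n}$. Different $\zeta$ give different solutions, so that these are all the zeros of $H_n$. They satisfy $n\log|z|=\re u(\zeta)+O(1/n)$, and $|\re u-y|<2\epsilon$ on $\T$. Thus we can take $P_n:=H_n/\ov{h(0)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
Let $q(z):=\prod_k(1-\bar b_kz)$ and $q^*(z):=\prod_k(z-b_k)$, so that $\Theta=q^*/q$ and $F=P/q$ with $\deg P\le n$. Let $V:=\{v/q:\deg v<n\}$, with the norm $\|\cdot\|_2$. Since $q$ and $q^*$ are coprime and $\deg q^*=n$, every polynomial of degree less than $2n$ has a unique representation $qv_0+q^*v_1$ with $\deg v_0,\deg v_1<n$. Hence there are operators $R$ and $L$ on $V$ such that
\[
Ff=Rf+\Theta Lf,\quad f\in V.
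\]
By a theorem of Clark \cite{Cl}, the map $f\mapsto(f(\zeta)|\Theta'(\zeta)|^{-1/2})_{\Theta(\zeta)=w}$ is unitary from $V$ onto $\C^n$ for each $w\in\T$. Thus $R+wL$ is unitarily similar to the diagonal matrix with the entries $F(\zeta)$, $\Theta(\zeta)=w$. The product $\prod_{\Theta(\zeta)=w}F(\zeta)$ is a rational function of $w$ with the $n$ zeros $w_j:=\Theta(z_j)$. They are finite, as $F$ and $\Theta$ have the same poles. This product equals $\det(R+wL)$, so that $L$ is invertible and
\begin{equation} \label{3.4}
\prod_{\Theta(\zeta)=w}F(\zeta)=\det L\,\prod_{j=1}^n(w-w_j).
\end{equation}

The density of $\omega$ with respect to the normalized arclength is $|\Theta'|/n$. Hence the mean of $\frac1n\sum_{\Theta(\zeta)=w}f(\zeta)$ over $w\in\T$ equals $\int f\,d\omega$ for any integrable $f$. The triangularization in the proof of Theorem \ref{thm1.1} now applies without change, and gives
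\[
\|F\|_{L^p(\omega)}^n\ge|\det L|\prod_{j=1}^n\Lambda_p(1,|w_j|).
\]
By \eqref{3.4}, we also have $\exp\big(n\int\log|F|\,d\omega\big)=|\det L|\prod_j\max(1,|w_j|)$. The quotient of these two relations is \eqref{1.6}. For $F=\Theta+c$, both sides of \eqref{1.6} equal $\log\Lambda_p(1,|c|)$.
\end{proof}

On a real set, the blocks $R$ and $L$ vary along the diagonal. The following lemma takes the place of \eqref{3.3}.

\begin{lemma} \label{lem3.1}
Let $M\ge2$, and let $R_m,L_m$, $m\in\Z/M\Z$, be invertible upper triangular $N\times N$ matrices. Let $A$ be the block matrix with $R_m$ in position $(m,m)$, with $L_m$ in position $(m,m+1)$, and with zeros elsewhere. Denote by $r_i$ and $l_i$ the geometric means over $m$ of $|(R_m)_{ii}|$ and $|(L_m)_{ii}|$. Then there are $\eta_1,\ldots,\eta_N\in\T$ such that
\[
S_p(A)\ge\sum_{i=1}^N\sum_{\zeta^M=1}|r_i+\eta_i\zeta l_i|^p,\quad 0<p<\infty.
\]
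\end{lemma}

\begin{proof}
We first observe that $S_p(X(z))$ is subharmonic for any entire matrix function $X(z)$. Indeed, let $W$ be unitary. Outside a discrete set, the eigenvalues of $WX(z)$ are locally analytic. Hence the continuous function $\sum_k|\lambda_k(WX(z))|^p$ is subharmonic. By \eqref{3.1} and the polar decomposition, the continuous function $S_p(X(z))$ is the maximum of these functions over $W$.

Let $A(z)$ be obtained by multiplying the $(i,j)$ entry of every block of $A$ by $z^{j-i}$, $j\ge i$. This is a polynomial in $z$, and it is unitarily similar to $A$ when $|z|=1$. Subharmonicity gives $S_p(A)\ge S_p(A(0))$. All blocks of $A(0)$ are diagonal, so that $A(0)$ is a direct sum of $N$ matrices of the same form with scalar blocks. It remains to consider $N=1$, and we drop the index $i$.

The nonzero entries of $A$ now form a single cycle through its rows and columns. Multiplying rows and columns by unimodular numbers, we see that the singular values depend only on the moduli of the entries and on the argument of $\prod_m(L_m/R_m)$. Choose $\eta\in\T$ so that $\eta^M$ has this argument. For $x,y\in\C^M$ with $\sum_mx_m=\sum_my_m=0$, let $\Phi(x,y)$ be the value of $S_p$ for the matrix with the entries $re^{x_m}$ and $\eta le^{y_m}$ in place of $R_m$ and $L_m$. Then $S_p(A)$ is a value of $\Phi$. The function $\Phi$ is subharmonic on complex lines, and it depends only on $(\re x,\re y)$. Therefore it is convex. It is also invariant under the simultaneous cyclic shift of $x$ and $y$. Averaging over the shifts, we obtain
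\[
S_p(A)\ge\Phi(0,0)=\sum_{\zeta^M=1}|r+\eta\zeta l|^p,
\]
because the matrix corresponding to $x=y=0$ is a circulant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.4}]
We may assume that $a=1$ and $p<\infty$, since the case $p=\infty$ follows by passing to the limit. For real $x$, we have $g_E(x+i\epsilon)\to g_E(x)$ as $\epsilon\to0$ by monotone convergence, and $g_E$ is continuous in $\C\setminus\R$. Hence we may also assume that the zeros $z_j$ are nonreal and distinct.

Let $\phi_k$, $k\ge0$, be the orthonormal polynomials for $\mu_E$, with the recurrence
\[
x\phi_k=\alpha_{k+1}\phi_{k+1}+\beta_k\phi_k+\alpha_k\phi_{k-1},\quad \phi_{-1}=0,\quad \alpha_k>0.
\]
The product $\alpha_1\cdots\alpha_k$ is the least $L^2(\mu_E)$ norm of a monic polynomial of degree $k$. It is at least $\capa(E)^k$, by Jensen's inequality and the identity in \eqref{1.1}, and it does not exceed the norm of the Chebyshev polynomial of $E$. Thus
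\begin{equation} \label{3.5}
\lim_{k\to\infty}(\alpha_1\cdots\alpha_k)^{1/k}=\capa(E).
\end{equation}
The support of $\mu_E$ has the same capacity and equilibrium measure as $E$, so that \eqref{3.5} says that $\mu_E$ is a regular measure. For a regular measure with compact real support of positive capacity, the normalized zero counting measures of the orthogonal polynomials converge weak* to the equilibrium measure of the support \cite[\S3.1]{ST}. Here the limit is $\mu_E$, and together with \eqref{3.5} this gives
\begin{equation} \label{3.6}
\lim_{k\to\infty}|\phi_k(z)|^{1/k}=e^{g_E(z)},\quad z\in\C\setminus\R.
\end{equation}

Write $P\phi_k=\sum_lA_{kl}\phi_l$. Then $A_{kl}=\int P\phi_k\phi_l\,d\mu_E$ vanishes for $|k-l|>n$, and
\[
A_{k,k+n}=A_{k+n,k}=\alpha_{k+1}\cdots\alpha_{k+n}.
\]
Put $N:=2n$, and divide any sequence $u=(u_k)_{k\ge0}$ into the column vectors
\[
\mathbf u_m:=(u_{mN},\ldots,u_{mN+N-1})^{\mathsf T},\quad m\ge0.
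\]
The $N$ coordinates of $Au$ with indices $mN+n\le k<(m+1)N+n$ form a vector $R_m\mathbf u_m+L_m\mathbf u_{m+1}$. Here $R_m$ is upper triangular with diagonal entries $A_{k,k-n}$, and $L_m$ is lower triangular with diagonal entries $A_{k,k+n}$. These matrices are invertible, and \eqref{3.5} implies that
\begin{equation} \label{3.7}
\lim_{M\to\infty}\prod_{m=0}^{M-1}|\det L_m|^{1/M}=\lim_{M\to\infty}\prod_{m=0}^{M-1}|\det R_m|^{1/M}=\capa(E)^{nN}.
\end{equation}

Let $u^{(1)},\ldots,u^{(N)}$ be the sequences
\[
\big(\phi_k(z_j)\big)_{k\ge0}\quad\mbox{and}\quad\big(\psi_k(z_j)\big)_{k\ge0},\quad j=1,\ldots,n,
\quad\mbox{where}\quad\psi_k(z):=\int\frac{\phi_k(x)}{z-x}\,d\mu_E(x).
\]
Each of them satisfies $(Au)_k=0$ for $k\ge n$, because $P(z_j)=0$ and $P(x)/(z_j-x)$ is a polynomial of degree $n-1$. Equivalently,
\begin{equation} \label{3.8}
R_m\mathbf u^{(i)}_m+L_m\mathbf u^{(i)}_{m+1}=0,\quad m\ge0.
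\end{equation}
These sequences are linearly independent. Indeed, a linear relation between them means that
\[
\sum_js_jf(z_j)+\int f(x)\sum_j\frac{t_j}{z_j-x}\,d\mu_E(x)=0
\]
for all polynomials $f$. Taking for $f$ the multiples of $P$, we find that the polynomial $P(x)\sum_jt_j/(z_j-x)$ is orthogonal to all polynomials. Hence all $t_j$ vanish, and then so do all $s_j$. By \eqref{3.8}, the vectors $\mathbf u^{(1)}_m,\ldots,\mathbf u^{(N)}_m$ therefore form a basis of $\C^N$ for every $m$.

Orthogonality gives
\[
|\phi_k(z)\psi_k(z)|=\left|\int\frac{\phi_k(x)^2}{z-x}\,d\mu_E(x)\right|\le\frac1{|\operatorname{Im}z|}.
\]
By \eqref{3.6}, it follows that
\begin{equation} \label{3.9}
\limsup_{k\to\infty}|u^{(i)}_k|^{1/k}\le e^{\gamma_i},
\end{equation}
where $\gamma_1,\ldots,\gamma_N$ are the numbers $\pm g_E(z_j)$, $j=1,\ldots,n$.

Factor the matrix with the columns $\mathbf u^{(1)}_m,\ldots,\mathbf u^{(N)}_m$ as $Q_mT_m$, where $Q_m$ is unitary and $T_m$ is upper triangular with positive diagonal $d_{m,1},\ldots,d_{m,N}$. Since $d_{m,i}\le|\mathbf u^{(i)}_m|$, \eqref{3.9} yields $\limsup_{M}d_{M,i}^{1/M}\le e^{N\gamma_i}$. On the other hand, \eqref{3.7} and \eqref{3.8} show that $\prod_id_{M,i}^{1/M}\to1=\prod_ie^{N\gamma_i}$. Consequently,
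\begin{equation} \label{3.10}
\lim_{M\to\infty}d_{M,i}^{1/M}=e^{N\gamma_i},\quad i=1,\ldots,N.
\end{equation}
Choose unitary matrices $W_m$ so that $\tilde L_m:=W_m^*L_mQ_{m+1}$ is upper triangular. By \eqref{3.8}, the matrix
\[
\tilde R_m:=W_m^*R_mQ_m=-\tilde L_mT_{m+1}T_m^{-1}
\]
is upper triangular too. Let $A_M$ be the matrix of Lemma \ref{lem3.1} built from $\tilde R_m$ and $\tilde L_m$, $0\le m<M$. By \eqref{3.7} and \eqref{3.10}, its geometric means satisfy
\begin{equation} \label{3.11}
\prod_{i=1}^Nl_i\to\capa(E)^{nN}
\quad\mbox{and}\quad
\frac{r_i}{l_i}=\left(\frac{d_{M,i}}{d_{0,i}}\right)^{1/M}\to e^{N\gamma_i}\quad\mbox{as }M\to\infty.
\end{equation}

We next compute $S_p(A_M)$ asymptotically. Delete the corner block $\tilde L_{M-1}$, which has rank $N$. Up to unitary factors on both sides, what remains is the submatrix of $(A_{kl})$ with $n\le k<MN+n$ and $0\le l<MN$. Let $J$ be the truncated Jacobi matrix of order $MN$. It is symmetric, and its eigenvalues are the zeros of $\phi_{MN}$. The rows of $P(J)$ with indices $n\le k<MN-n$ coincide with the corresponding rows of our submatrix. Thus, after a permutation of rows, the two matrices differ by a matrix of rank at most $N$. The norms of all these matrices are bounded independently of $M$. By \eqref{3.2} and the convergence of the zero counting measures,
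\[
\lim_{M\to\infty}\frac{S_p(A_M)}{MN}=\lim_{M\to\infty}\frac1{MN}\sum_{\phi_{MN}(x)=0}|P(x)|^p=\int|P|^p\,d\mu_E.
\]
Lemma \ref{lem3.1} and the inequality between the arithmetic and geometric means give
\[
\frac{S_p(A_M)}{MN}\ge\prod_{i=1}^N\left(\frac{l_i^p}M\sum_{\zeta^M=1}\left|\frac{r_i}{l_i}+\eta_i\zeta\right|^p\right)^{1/N}.
\]
The inner averages are Riemann sums. Letting $M\to\infty$ and using \eqref{3.11}, we obtain
\[
\|P\|_{L^p(\mu_E)}\ge\capa(E)^n\prod_{i=1}^N\Lambda_p(e^{N\gamma_i},1)^{1/N}.
\]
This is \eqref{1.7}, since $\Lambda_p(e^{2y},1)\Lambda_p(e^{-2y},1)=\Lambda_p(e^y,e^{-y})^2$.

Finally, let $E=T^{-1}([-2,2])$ and $P=T+ic$, where $|c|=2\sinh y$. Then $ng_E=g_{[-2,2]}\circ T$, so that $|a|\capa(E)^n=1$ and $ng_E(z_j)=y$ for all $j$. The distribution of $T$ with respect to $\mu_E$ is that of $2\cos t$, with $t$ uniform on $[0,2\pi]$. Since $|2\cos t+ic|=|e^y+e^{-y}e^{2it}|$, both sides of \eqref{1.7} equal $\Lambda_p(e^y,e^{-y})$.
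\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2.1}]
With the stated value of $C$, we have $\chi(|z_j|)\le C^{1/n}\Lambda_p(1,|z_j|^n)^{1/n}$. Multiply these inequalities and use \eqref{1.3}. The binomials $z^n+t^n$ show that $C$ cannot be decreased.

To obtain \eqref{2.1}, take $\chi(t)=r+t$ and note that $\prod_k\|P_k\|_{D_r}\le|a|\prod_j(r+|z_j|)$, with equality when all factors are linear. For $s>1$, H\"older's inequality gives
\[
\max_{t\ge0}\frac{r+t}{(1+t^s)^{1/s}}=\left(1+r^{s/(s-1)}\right)^{(s-1)/s}.
\]
We apply this with $s=n$ and $s=2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.2}]
Denote the zeros of $B$ by $rz_1,\ldots,rz_n$, and put $x_j:=\log|z_j|\in[-\infty,b)$, where $b:=\log(1/r)$. Define
\[
P(z):=\prod_{j=1}^n(z-z_j),\quad P^*(z):=\prod_{j=1}^n(1-\bar z_jz),\quad Q(z):=P^*(r^2z),\quad\lambda:=\|P/Q\|_\infty.
\]
Then $Q$ has no zeros in $D_{1/r}$, and $\|B\|_{D_r}=r^n\lambda$. The norm on $D_r$ of the Blaschke factor with zero $rz_j$ is
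\[
\frac{r+r|z_j|}{1+r^2|z_j|}=\frac{2r}{1+r^2}\,e^{\varphi(x_j)},
\quad\mbox{where}\quad\varphi(x):=\log\frac{(1+r^2)(1+e^x)}{2(1+r^2e^x)}.
\]
Consequently,
\begin{equation} \label{3.12}
\prod_{k=1}^m\|B_k\|_{D_r}\le K(r)^ne^{I(B)}\|B\|_{D_r}^\sigma,
\quad I(B):=\sum_{j=1}^n\varphi(x_j)-\sigma\log\lambda.
\end{equation}
Similarly, $C_n(r)=K(r)^ne^{I_n}$, where
\[
I_n:=\max_{-\infty\le x\le b}\big(n\varphi(x)-\sigma\log\lambda_n(e^{nx})\big),
\quad\lambda_n(c):=\frac{1+c}{1+r^{2n}c}.
\]

Differentiation shows that $\varphi$ is increasing, that $0<\varphi''<1/4$ on $(-\infty,b)$, and that $\varphi(0)=0$, $\varphi'(0)=\sigma\theta$ and $\varphi'(b)=\sigma$. Hence there is $\kappa\in(0,1)$ such that
\begin{equation} \label{3.13}
\varphi(x)\le\kappa\sigma x^+,\quad x\le b.
\end{equation}
Let $G_N(x):=\varphi(x)-\frac\sigma N\log(1+e^{Nx})$. As $N\to\infty$, the functions $NG_N(y/N)$ converge to $\sigma(\theta y-\log(1+e^y))$ locally uniformly in $y\in\R$. For a fixed $y_0>0$, they are at most $-(1-\kappa)\sigma y_0$ on $[y_0,Nb]$, and at most $N\varphi(-y_0/N)\to-\sigma\theta y_0$ on $[-\infty,-y_0]$. It follows that
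\begin{equation} \label{3.14}
\lim_{N\to\infty}N\max_{x\le b}G_N(x)=\sigma\max_{y\in\R}\big(\theta y-\log(1+e^y)\big)=\sigma\log\big(\theta^\theta(1-\theta)^{1-\theta}\big)=:H.
\end{equation}
The expression maximized in $I_n$ differs from $nG_n(x)$ by at most $r^n$. Thus $I_n\to H$, which is \eqref{2.5}. The same estimates show that the maximum is not attained at $x=-\infty$ or $x=b$ when $n$ is large.

Consider now any sequence of Blaschke products $B$, of degrees $n\to\infty$, such that $I(B)\ge I_n$. After a rotation, we can write
\[
P(z)=z^n+\sum_{k=1}^{n-1}c_kz^k+c,\quad c\ge0,\qquad\delta^2:=\sum_{k=1}^{n-1}|c_k|^2.
\]
We show in three steps that $\delta=0$ for large $n$. Below, $C$ denotes positive constants independent of $n$, and $n$ is assumed to be large.

\smallskip
\emph{Step 1: $\max_j|x_j|\to0$, and $\lambda$, $\delta$, $c$ and $1/c$ are bounded.}
Jensen's formula gives $\sum_jx_j^+\le\log\lambda$. By \eqref{3.13}, we have $I_n\le I(B)\le-(1-\kappa)\sigma\log\lambda$, so that $1\le\lambda\le C$. The function $h:=P^*/Q$ is analytic on $\ov D$, with $h(0)=1$ and $|h|\le\lambda$. Hence $|h(z)-1|\le(1+\lambda)|z|$ by the Schwarz lemma. Iterating the identity $Q(z)=h(r^2z)Q(r^2z)$, we obtain
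\[
|Q(z)|=\prod_{i=1}^\infty|h(r^{2i}z)|\le C,\quad|z|\le1/r.
\]
Since $Q(0)=1$ and $Q$ has no zeros in this disk, Harnack's inequality implies that
\begin{equation} \label{3.15}
1/C\le|Q(z)|\le C,\quad|z|\le r^{-1/2}.
\end{equation}
In particular, $\delta\le\|P\|_\infty\le\lambda\|Q\|_\infty\le C$.

Let $T$ be the Taylor polynomial of $1/Q$ of order $\lfloor\sqrt n\rfloor$ at the origin. By \eqref{3.15} and Cauchy's estimates, $\|QT-1\|_\infty\to0$. Hence $\|PT\|_\infty\le\lambda(1+o(1))$. Apply the first inequality of \eqref{1.4} to $PT$, whose degree $N$ satisfies $N/n\to1$. The leading coefficient and the zeros of $T$ contribute a factor of at least $|T(0)|=1$, so that
\[
\frac1N\sum_{j=1}^n\log(1+e^{Nx_j})\le\log\lambda+o(1).
\]
Using \eqref{3.14} for all terms but the smallest one, we find that
\[
I_n\le I(B)\le\sum_{j=1}^nG_N(x_j)+o(1)\le\min_jG_N(x_j)+H+o(1).
\]
Thus $\min_jG_N(x_j)\ge-o(1)$. But $G_N(x)\le\varphi(x)-\sigma x^+$, and outside any neighborhood of $0$ the latter function is bounded above by a negative constant. Therefore $\max_j|x_j|\to0$.

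It follows that $\varphi(x_j)\le-\sigma\theta|x_j|/2$ for the negative $x_j$. As $\sum_j\varphi(x_j)\ge I_n\ge-C$ and $\sum_jx_j^+\le C$, we conclude from \eqref{3.13} that $\sum_j|x_j|\le C$. Hence $1/C\le c\le C$, because $c=e^{n\bar x}$ with $\bar x:=\frac1n\sum_jx_j$.

\smallskip
\emph{Step 2: the spread of the moduli.}
Put $y_j:=x_j-\bar x$. The second inequality of \eqref{1.4} gives
\[
\frac1n\sum_{j=1}^n\log(1+c^2e^{2ny_j})\le\log(1+c^2+\delta^2)\le\log(1+c^2)+\delta^2.
\]
The convex function $\log(1+c^2e^{2u})$ has second derivative at least $1/C$ on $[-1,1]$. It therefore exceeds its tangent at $u=0$ by at least $\min(u^2,|u|)/C$ on $\R$. Since $\sum_jy_j=0$, we obtain $\sum_j\min(ny_j^2,|y_j|)\le C\delta^2$. Now $y_j^2=\max(1/n,|y_j|)\min(ny_j^2,|y_j|)$, and Step 1 shows that $\sum_jy_j^2\le o(1)\delta^2$. By Taylor's formula,
\begin{equation} \label{3.16}
\sum_{j=1}^n\varphi(x_j)\le n\varphi(\bar x)+o(1)\,\delta^2.
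\end{equation}

\smallskip
\emph{Step 3: the middle coefficients increase the norm.} We prove that
\begin{equation} \label{3.17}
\delta^2\le C\big(\lambda-\lambda_n(c)\big).
\end{equation}
We begin with Laguerre's classical argument on polar derivatives. Write $\cD F:=F-zF'/n$. If a polynomial $F$ of degree at most $n$ has no zeros in $\ov D$, then $\re(zF'/F)<n/2$ on $\T$, that is, $|zF'/n|<|\cD F|$. Thus $\cD F+\xi zF'/n\ne0$ for $z,\xi\in\T$. Applying this to $Q$ and to $P-wQ$ for all $|w|>\lambda$, we see that
\begin{equation} \label{3.18}
|\cD P+\xi zP'/n|\le\lambda\,|\cD Q+\xi zQ'/n|,\quad z,\xi\in\T.
\end{equation}
By \eqref{3.15} and Cauchy's estimates, $1/C\le|\cD Q|\le C$ on $\ov D$. The functions
\[
X:=\frac{\cD P}{\cD Q},\qquad Y:=\frac{\cD P^*}{\cD Q},\qquad Z:=\frac{zQ'}{n\,\cD Q}
\]
are therefore analytic on $\ov D$, with $X(0)=c$ and $Y(0)=1$. Bernstein's inequality gives $|X|,|Y|\le C$. Let $\operatorname{sgn}w:=w/|w|$ and $\operatorname{sgn}0:=1$, and choose
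\[
\xi=\xi(z):=\operatorname{sgn}(\cD P(z))/\operatorname{sgn}(zP'(z)).
\]
Since $|zP'/n|=|\cD P^*|$ on $\T$, \eqref{3.18} becomes
\begin{equation} \label{3.19}
|X|+|Y|\le\lambda\,|1+\xi Z|\quad\mbox{on }\T.
\end{equation}

We estimate the mean of the right hand side. All integrals below are taken with respect to the normalized arclength on $\T$. We have $\|\cD P-c\|_2\le\delta$ and $\|zP'/n-z^n\|_2\le\delta$. As $|\operatorname{sgn}w-1|\le2|w-1|$, it follows that
\[
\|\xi-z^{-n}\|_2\le C\delta.
\]
Put $\rho:=r^{2n}c\le C/n$ and $q:=zQ'/n-\rho z^n$. The expansion
\[
Q(z)=1+\sum_{k=1}^{n-1}r^{2k}\bar c_{n-k}z^k+\rho z^n
\]
shows that $\deg q<n$, $\|q\|_\infty\le C\delta/n$ and $\|\cD Q-1\|_\infty\le C\delta$. The function $v:=1/\cD Q-1$ vanishes at $0$ and satisfies $\|v\|_\infty\le C\delta$. We have
\[
Z=\rho z^n+Z_1,\quad Z_1:=q+qv+\rho z^nv,\quad \|Z_1\|_\infty\le C\delta/n.
\]
Only $qv$ contributes to the $n$th Taylor coefficient of $Z_1$, so that $|\int z^{-n}Z_1|\le C\delta^2/n$. Hence $|\int\xi Z_1|\le C\delta^2/n$. Consider
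\[
\Delta:=\xi Z-\rho=\rho(\xi z^n-1)+\xi Z_1.
\]
The first term on the right has nonpositive real part. Thus $\int\re\Delta\le C\delta^2/n$, and also $\|\Delta\|_2\le C\delta/n$. Since $|1+\rho+\Delta|\le1+\rho+\re\Delta+|\Delta|^2/2$, integration of \eqref{3.19} yields
\[
\|X\|_1+\|Y\|_1\le\lambda(1+\rho)+C\delta^2/n=1+c+\eta,
\quad\eta:=(1+\rho)\big(\lambda-\lambda_n(c)\big)+C\delta^2/n.
\]
But $\|X\|_1\ge c$ and $\|Y\|_1\ge1$. Hence $\eta\ge0$, $\|X/c\|_1\le1+\eta/c$ and $\|Y\|_1\le1+\eta$.

If $F$ is analytic on $\ov D$, $F(0)=1$ and $|F|\le A$, then
\[
\|F-1\|_2^2=\int(|F|-1)^2+2(\|F\|_1-1)\le(2A^2+2)(\|F\|_1-1).
\]
Here we used $(t-1)^2\le2A^2(t-1-\log t)$ for $0<t\le A$, and $\int\log|F|\ge0$. Applying this to $Y$ and $X/c$, we obtain
\[
\|\cD P^*-\cD Q\|_2^2+\|\cD P-c\,\cD Q\|_2^2\le C\eta.
\]
For $0<k<n$, the coefficients of $z^k$ in these two polynomials are
\[
(1-k/n)(1-r^{2k})\,\bar c_{n-k}\quad\mbox{and}\quad(1-k/n)(c_k-cr^{2k}\bar c_{n-k}).
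\]
The terms with $k\le n/2$ give $\sum_{k\le n/2}|c_{n-k}|^2\le C\eta$, and then $\sum_{k\le n/2}|c_k|^2\le C\eta$. Thus $\delta^2\le C\eta$. For large $n$, the term of order $\delta^2/n$ in $\eta$ is absorbed by the left hand side, and \eqref{3.17} follows.

\smallskip
Since $\lambda\le C$, \eqref{3.17} implies that $\log\lambda\ge\log\lambda_n(c)+\delta^2/C$. Together with \eqref{3.16}, this gives
\[
I_n\le I(B)\le n\varphi(\bar x)-\sigma\log\lambda_n(e^{n\bar x})-\big(1/C-o(1)\big)\delta^2\le I_n-\big(1/C-o(1)\big)\delta^2.
\]
Hence $\delta=0$ for large $n$. The sequence was arbitrary, so that there is $n_0(r)$ such that $I(B)<I_n$ whenever $n\ge n_0(r)$ and $P$ is not of the form $z^n+\mbox{const}$.

If $P$ is of this form, then $B(z)=e^{i\alpha}(z^n+w)/(1+\bar wz^n)$, and $K(r)^ne^{I(B)}$ is the value at $t=|w|^{1/n}$ of the function maximized in \eqref{2.3}. By \eqref{3.12}, this proves \eqref{2.4}, and shows that equality requires $B$ to be as stated. For such $B$, the Blaschke factors attain their norms on $D_r$ at $n$ distinct points, one for each factor. Therefore \eqref{3.12} is an equality if and only if every $B_k$ has degree one.
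\end{proof}

\end{document}
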